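# Excess loop number and its logarithmic correction in the integrable Lorentz mirror model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mean number $\rho_L$ of closed trajectories per vertex of the Lorentz mirror model with Yang–Baxter weights, on a cylinder of any even circumference $L$. At the isotropic point, where the density of mirrors is $8/9$, we prove that
$$\rho_L=2\pi-\frac{56}{9}+\frac{\pi}{L^2}\left(\frac16+\frac1{4\log L}+O\Big(\frac{\log\log L}{\log^2L}\Big)\right).$$
The coefficient $1/6$ establishes, to first order in the loop weight $\beta$ at $\beta=1$, the finite-size law with central charge $c=\beta-1$ predicted for dense loops with crossings. The proof differentiates the quantum Knizhnik–Zamolodchikov equation of the Brauer algebra with respect to $\beta$, and reduces the resulting exact formula to a Wiener–Hopf problem.

## 1. Introduction

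In the Lorentz mirror model [1], two-sided mirrors are placed at random on the vertices of the square lattice and deflect light rays that travel along the edges. If every vertex carries a mirror, the trajectories are the hulls of critical bond percolation. Their number per vertex is then known from Temperley and Lieb [2]. On a cylinder of even circumference $L$ it exceeds the planar value by $5/(4\sqrt3L^2)$ to leading order. This *excess number* was predicted by conformal field theory [3], and Povolotsky derived it from exact finite-size formulas [4]. Its coefficient is $\frac\pi6c'(1)$, where $c(\beta)$ is the central charge of the model with a weight $\beta$ per loop.

Vacant vertices let the loops cross, and this is expected to change the universality class. Nienhuis and Rietman found integrable weights with crossings [5]. From the Bethe ansatz, Martins, Nienhuis and Rietman conjectured that $c=\beta-1$ for integers $\beta<2$ [6]. Jacobsen, Read and Saleur interpreted this as a Goldstone phase and extended the prediction to real $\beta$ [7]. The coupling in that phase is marginal, and the resulting corrections in $1/\log L$ have been studied numerically, by the Bethe ansatz and by field theory [8,9]. The Bethe equations, however, are available only at integer $\beta$, and at $\beta=1$ the ground state energy has no finite-size correction at all. They therefore do not give the excess number of the mirror model. To our knowledge its predicted value $\pi/6$ has not been proved.

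We prove it here, together with the first logarithmic correction, for the whole one-parameter family of integrable mirror weights. Two results on the Brauer loop model of de Gier and Nienhuis [10] are used: the Pfaffian sum rule of Di Francesco and Zinn-Justin [11], and the polynomial solution of the quantum Knizhnik–Zamolodchikov ($q$KZ) equation of Knutson and Zinn-Justin [13]. The shift in that equation vanishes to first order at $\beta=1$, and as a consequence the loop density is a logarithmic derivative of the sum rule. A formula of similar type, for a current in the model without crossings, appears in [14].

The asymptotic analysis compares the weight in the Pfaffian with a Meixner–Pollaczek weight. We then pass from a Wiener–Hopf operator to a Hankel operator, a device that goes back to Geronimo and Case [15] (see also [16]). The symbol to be factorized is that of the circular plate capacitor [17].

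## 2. The mirror model and its loop density

Fix $0<u<1$. At each vertex of the cylinder $(\mathbb Z/L\mathbb Z)\times\mathbb Z$, independently, the four incident edges W, S, E, N are paired as (WN)(SE), as (WS)(NE) or as (WE)(SN), with respective probabilities
$$p_1(u)=\frac{2(1-u)}{(1+u)(2-u)},\qquad p_2(u)=\frac{2u}{(1+u)(2-u)},\qquad p_\times(u)=\frac{u(1-u)}{(1+u)(2-u)}. \tag{2.1}$$
The first two pairings are the mirrors. At $u=1/2$ the probabilities are $4/9,\ 4/9,\ 1/9$.

Let $|\gamma(e)|\le\infty$ be the number of edges in the trajectory through an edge $e$. The loop density is
$$\rho_L(u)=\mathbb E\frac1{|\gamma(e_h)|}+\mathbb E\frac1{|\gamma(e_v)|}, \tag{2.2}$$
where $e_h$ is a horizontal edge and $e_v$ a vertical one. If $N_M$ counts the closed trajectories contained in $M$ consecutive rows, then $\mathbb EN_M=LM\rho_L+o(M)$ as $M\to\infty$. Indeed, each loop contributes $1$ to the sum of $1/|\gamma(e)|$ over its edges, and an edge at distance $d$ from the extreme rows causes an error $O(1/d)$.

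Our main result is that, **as $L\to\infty$ through even values, uniformly in $0<u<1$,**
$$\boxed{\ \rho_L(u)=\rho(u)+\frac{\pi\sin\pi u}{L^2}\left(\frac16+\frac1{4\log L}+O\Big(\frac{\log\log L}{\log^2L}\Big)\right)\ } \tag{2.3}$$
where
$$\rho(u)=\frac{2\pi}{\sin\pi u}-\frac2{u(1-u)}+\frac4{(1+u)(2-u)}. \tag{2.4}$$
The proof occupies Sections 3–7. Throughout, $L=2n$.

The expression (2.2) also makes sense on $\mathbb Z^2$. Trajectories shorter than $L$ contribute equally on the plane and on the cylinder, so the two densities differ by at most $2/L$. Thus $\rho(u)$ is the planar density. It agrees with the $\beta$-derivative of the bulk free energy predicted by the inversion relation for the weights of [5]. Our concern is with the terms that follow it.

## 3. The $q$KZ equation near loop weight one

Let $N$ be even. A link pattern is a pairing of $\{1,\dots,N\}$, with crossings allowed. Three kinds of operators act on the span of the link patterns. The operator $f_i$ exchanges the labels $i$ and $i+1$. The operator $e_i$ pairs $i$ with $i+1$ and joins their former partners; if they were already paired, a loop is closed and $e_i$ acts as multiplication by $\beta$. The operator $\sigma$ relabels $i\mapsto i+1 \pmod N$. Set
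$$\check R_i(u)=\frac{(1-u)+u\,e_i+(1-\frac\beta2)\,u(1-u)\,f_i}{(1+u)\big(1-(1-\frac\beta2)u\big)},\qquad \epsilon=\frac{2(1-\beta)}{2-\beta}. \tag{3.1}$$
At $\beta=1$ this reads $\check R_i=p_1+p_2e_i+p_\times f_i$. We use the following two results.

**(A)** [13] There is a vector $\Psi$, whose entries are polynomials in $z_1,\dots,z_N$ and $\epsilon$, such that
$$\begin{aligned}\check R_i(z_i-z_{i+1})\Psi(z_1,\dots,z_N)&=\Psi(\dots,z_{i+1},z_i,\dots),\qquad 1\le i<N,\\ \sigma\,\Psi(z_2,\dots,z_N,z_1+\epsilon)&=\Psi(z_1,\dots,z_N).\end{aligned} \tag{3.2}$$
Its entries are the multidegrees of the components of the Brauer loop scheme, with the two scaling weights of [13] set to $1$ and $1-\epsilon$.

**(B)** [11, Section 5], [12] At $\beta=1$, the sum of these entries is, up to a nonzero constant, the symmetric polynomial
$$Z_N=\frac{\operatorname{Pf}\big(A(z_i-z_j)\big)_{1\le i,j\le N}}{\prod_{i<j}A(z_i-z_j)},\qquad A(z)=\frac z{1-z^2}. \tag{3.3}$$
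We normalize $\Psi$ so that the constant is $1$.

Define $S=\sigma\check R_{N-1}(z_1-z_N)\cdots\check R_1(z_1-z_2)$. By (3.2),
$$S\,\Psi(z_1,z_2,\dots,z_N)=\Psi(z_1-\epsilon,z_2,\dots,z_N). \tag{3.4}$$
Suppose that $0\le z_1-z_j\le1$ for all $j$. At $\beta=1$ the operator $S$ then applies a random sequence of generators to a link pattern $\omega$. Let $\mathcal N(\omega)$ be the expected number of loops closed in the process, and extend $\mathcal N$ linearly. We claim that, at $\beta=1$,
$$\mathcal N(\Psi)=Z_N\sum_{j=2}^Np_2(z_1-z_j)+2\,\frac{\partial Z_N}{\partial z_1}. \tag{3.5}$$

To prove this, let $v$ be the linear form equal to $1$ on every link pattern. The three coefficients of $\check R_i(u)$ add up to
$$w(u)=1+\frac{(1-\beta)u}{(1+u)\big(1-(1-\frac\beta2)u\big)},$$
whose $\beta$-derivative at $1$ is $-p_2(u)$. Now $vS\omega$ is $\prod_jw(z_1-z_j)$ times an average of $\beta^{\#\text{loops}}$. Hence, at $\beta=1$,
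$$vS=v,\qquad v\,\partial_\beta S=\mathcal N-\sum_jp_2(z_1-z_j)\,v .$$
Apply $v$ to (3.4) and differentiate at $\beta=1$, where $\epsilon=0$ and $d\epsilon/d\beta=-2$. The term $v\,\partial_\beta\Psi$ occurs on both sides and cancels, which leaves (3.5).

We now take $N=L+2$ and $z=(u,0,\dots,0,u-1)$. At $\beta=1$ we have $\check R_{N-1}(1)=e_{N-1}$, so
$$S=\sigma\,e_{L+1}\check R_L(u)\cdots\check R_1(u).$$
Every pattern in the image of $S$ pairs $1$ with $N$, and the same therefore holds for the patterns occurring in $\Psi=S\Psi$. Regard these as patterns on the $L$ middle points. The strand at position $1$ meets those $L$ strands in turn, with the weights (2.1). Then $e_{L+1}$ joins it to the point $N$, and so back to its starting point. Thus $S$ adds one row of the mirror model to the cylinder, and $\mathcal N$ counts the loops closed by that row.

The expected number of loops closed by $M$ rows placed on $\omega$ is $\sum_{k<M}\mathcal N(S^k\omega)$. It differs from $\mathbb EN_M$ by at most $L/2$. By linearity, $M\mathcal N(\Psi)=Z_N\,\mathbb EN_M+O(1)$, and so $\mathcal N(\Psi)=L\rho_LZ_N$. Formula (4.3) below shows that $Z_N\neq0$ at the chosen point. Since $p_2(1)=1$, Eq. (3.5) becomes
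$$L\rho_L(u)=Lp_2(u)+1+2\,\partial_s\log Z_{L+2}(s,0,\dots,0,t)\Big|_{s=u,\ t=u-1}. \tag{3.6}$$

## 4. Exact density on the cylinder

Let $P_j$ be the even polynomials of degree $2j$ that are orthonormal for $xe^{-x}dx$ on $\mathbb R_+$. Since $A(s)=\int_0^\infty\sinh(sx)e^{-x}dx$ for $|s|<1$, the functions
$$a_j(s)=\int_0^\infty\sinh(sx)P_j(x)e^{-x}dx=P_j(\partial_s)A(s)$$
are odd and rational, with poles only at $\pm1$. Put
$$Q(s,t)=\sum_{j=0}^{n-1}\big(a_j(s)a_j'(t)-a_j'(s)a_j(t)\big). \tag{4.1}$$
For every even $L$ the density is then given by
$$\boxed{\ \rho_L(u)=\frac{1+4Q(u,u-1)}{L}-\frac2{u(1-u)}+\frac4{(1+u)(2-u)}\ } \tag{4.2}$$

For the proof, split functions of $x$ into their even and odd parts, and introduce the skew form
$$[f,h]=\int_0^\infty(f_{\rm odd}\,h_{\rm even}-f_{\rm even}\,h_{\rm odd})\,e^{-x}dx .$$
For $|s|,|t|<1/2$ we have $[e^{sx},e^{tx}]=A(s-t)$. The Pfaffian of $([f_i,f_j])$ is multilinear and alternating in the functions $f_i$. When $L$ of the variables in (3.3) tend to $0$, division by their Vandermonde determinant therefore replaces the corresponding exponentials by a basis of the polynomials of degree less than $L$, up to a nonzero constant.

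Choose the basis $(xP_j,P_j)_{j<n}$. It is symplectic, with $[xP_i,P_j]=\delta_{ij}$. Moreover $[e^{sx},P_j]=a_j(s)$ and $[xP_j,e^{tx}]=a_j'(t)$. The remaining Pfaffian is thus $A(s-t)-Q(s,t)$, and we obtain the identity of rational functions
$$Z_{L+2}(s,0,\dots,0,t)=\frac{C_L}{A(s)^LA(t)^L}\left(1-\frac{Q(s,t)}{A(s-t)}\right),\qquad C_L\ne0. \tag{4.3}$$
The function $1/A$ vanishes at $1$, with derivative $-2$. So the logarithmic derivative in (3.6) equals $-LA'(u)/A(u)+2Q(u,u-1)$, and (4.2) follows.

At $u=1/2$, formula (4.2) gives $\rho_2=11/54$ and $\rho_4=875/8748$. Both values can be checked directly. For $L=2$, a row closes a loop with probability $2(4/9)^2+(1/9)^2=11/27$. For $L=4$, a row closes on average $2881/6561$ loops on either noncrossing pattern and $1089/6561$ on the crossing one, and the stationary probabilities are $3/7,\ 3/7,\ 1/7$.

## 5. Comparison with Meixner–Pollaczek polynomials

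Set $x=\pi y/2$ and
$$g(y)=e^{-\pi y},\qquad\lambda(y)=\frac{\sinh(\pi y/2)}{\pi y/2},\qquad d\nu=\frac{y\,dy}{\sinh(\pi y/2)}=\frac2\pi\,\frac{dy}{\lambda(y)},$$
so that $xe^{-x}dx=\frac{\pi^2}8(1-g)\,d\nu$. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mathbb R_+,\nu)$, and let
$$F_\theta(y)=\frac{\sinh\theta y}y,\qquad G_\theta(y)=\cosh\theta y,\qquad\tau=\tan\theta .$$

The even Meixner–Pollaczek polynomials $m_j$, of degree $2j$, are defined by
$$G_\theta=(1+\tau^2)\sum_{j\ge0}(-\tau^2)^j\,m_j,\qquad|\theta|<\pi/4. \tag{5.1}$$
The classical integral $\int F_\theta\,d\nu=\tan\theta$ gives $\langle G_\theta,G_{\theta'}\rangle=\frac12\sec^2(\theta+\theta')+\frac12\sec^2(\theta-\theta')$. Comparing Taylor coefficients, we find
$$\langle m_i,m_j\rangle=(2j+1)\delta_{ij},\qquad\langle F_\theta,m_j\rangle=(-1)^j\tau^{2j+1},\qquad \langle G_\theta,m_j\rangle=\partial_\theta\langle F_\theta,m_j\rangle. \tag{5.2}$$
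By analyticity these hold for $|\operatorname{Re}\theta|<\pi/2$. The $m_j$ are complete in $L^2(\mathbb R_+,\nu)$ because $\nu$ has an exponential moment. Taking $\theta=ia$ and inverting the cosine transform, we get
$$m_j(y)=\lambda(y)\int_0^\infty\cos(ya)\;d\big(\tanh^{2j+1}a\big). \tag{5.3}$$
In particular $|m_j|\le\lambda$.

Let $E_n=\operatorname{span}(m_0,\dots,m_{n-1})$. Let $\Pi$ and $\tilde\Pi$ be the orthogonal projections onto $E_n$ for the measures $\nu$ and $(1-g)\nu$ respectively. Both are defined on every function that is integrable against polynomials. Put $f^\perp=f-\Pi f$, and let $D$ be the positive definite operator $1-\Pi g$ on $E_n$. On $L^2(g\nu)$ we have the positive symmetric form
$$B(f,h)=\langle f,gh\rangle+\langle\Pi gf,\,D^{-1}\Pi gh\rangle .$$
The aim of this section is to reduce (2.3) to the single number
$$b_n=B(m_n,m_n).$$
Precisely, we show that, uniformly in $u$,
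$$\rho_L(u)-\rho(u)=\frac{\pi\sin\pi u}{L^2}\left(b_n+O\Big((1+b_n)\frac{\sqrt{\log n}}n\Big)\right). \tag{5.4}$$

We first extract $\rho(u)$. Let $\theta=\pi u/2$ and $\theta'=\pi/2-\theta$, so that $\tan\theta'=1/\tau$. Since $a_j$ is odd, (4.1) reads
$$4Q(u,u-1)=\pi\big\langle\tilde\Pi F_\theta,(1-g)G_{\theta'}\big\rangle+(\theta\leftrightarrow\theta').$$
From $\tilde\Pi f=\Pi f-D^{-1}\Pi gf^\perp$ and $\Pi(1-g)h=D\Pi h-\Pi gh^\perp$ we obtain
$$\langle\tilde\Pi f,(1-g)h\rangle=\langle\Pi f,\Pi h\rangle-\langle f,gh\rangle+B(f^\perp,h^\perp).$$
The first two terms are explicit. By (5.2),
$$\langle\Pi F_\theta,\Pi G_{\theta'}\rangle=n(\tau+\tau^{-1})=\frac L{\sin\pi u},$$
and the addition formula for $\sinh$ gives
$$\langle F_\theta,gG_{\theta'}\rangle+\langle F_{\theta'},gG_\theta\rangle=\int_0^\infty e^{-\pi y}dy=\frac1\pi .$$
Substitution in (4.2) yields the exact identity
$$L\big(\rho_L(u)-\rho(u)\big)=\pi B(F_\theta^\perp,G_{\theta'}^\perp)+\pi B(F_{\theta'}^\perp,G_\theta^\perp). \tag{5.5}$$

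Next we show that the four remainders in (5.5) are nearly proportional to $m_n$. Write $r=\tanh a$. Summing (5.1) over $j\ge n$ with the help of (5.3) gives
$$G_\theta^\perp=(-\tau^2)^n\lambda(y)\int_0^\infty\cos(ya)\;d\big[r^{2n+1}(1+\kappa(r))\big],\qquad\kappa(r)=\frac{\tau^2(1-r^2)}{1+\tau^2r^2}.$$
This holds for $\tau<1$, and then for all $0<\theta<\pi/2$ by analyticity. The function $\kappa$ decreases to $\kappa(1)=0$ and satisfies $\kappa\le r^{-2}-1$. Integrating by parts, we see that the total variation of $r^{2n+1}\kappa(r)$ is at most
$$2\int_0^1\kappa\;d(r^{2n+1})\le\frac4{2n-1}.$$
Furthermore $F_\theta^\perp=\int_0^\theta G^\perp_\vartheta\,d\vartheta$, and
$$\int_0^\theta\tan^{2n}\vartheta\,d\vartheta=\frac{\tau^{2n}\sin2\theta}2\int_0^1r^{2n}(1+\kappa)\,dr ,$$
where the last integral lies between $1/(2n+1)$ and $1/(2n-1)$. Hence, with absolute implied constants,
$$G_\theta^\perp=(-\tau^2)^n\big(m_n+O(\lambda/n)\big),\qquad F_\theta^\perp=(-\tau^2)^n\,\frac{\sin2\theta}{2L}\big(m_n+O(\lambda/n)\big). \tag{5.6}$$

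Finally we bound $B$ on the error terms. If $P\in E_n$ has norm $1$, then
$$P^2\le\sum_{j<n}\frac{m_j^2}{2j+1}\le\lambda^2(1+\log n).$$
As $2\lambda/\pi\le1$ on $[0,1]$, the measure $P^2d\nu$ has mass at most $1/2$ on $[0,\delta]$, where $\delta=1/(2+2\log n)$. So $\langle P,DP\rangle\ge(1-e^{-\pi\delta})/2$, and $\|D^{-1}\|=O(\log n)$. Since $\lambda\in L^2(g\nu)$, any function $\eta=O(\lambda/n)$ satisfies
$$B(\eta,\eta)\le(1+\|D^{-1}\|)\langle\eta,g\eta\rangle=O(n^{-2}\log n).$$
Now insert (5.6) in (5.5). The powers of $\tau$ cancel, and the Cauchy–Schwarz inequality for $B$ gives (5.4).

## 6. A variational problem and its continuum limit

Let $\|f\|_*^2=\int f^2\frac g{1-g}\,d\nu$, which may be infinite. The number $b_n$ has the characterization
$$b_n=\min\big\{\,\langle q,q\rangle+\|m_n+q\|_*^2\ :\ q\in L^2(\nu),\ q\perp E_n\big\}. \tag{6.1}$$
Indeed, put $P=D^{-1}\Pi gm_n$ and $h=m_n+P$. Then $\Pi gh=P$ and $b_n=\langle gh,m_n\rangle$. The function $q_0=P-gh$ is orthogonal to $E_n$, and $m_n+q_0=(1-g)h$. For every $q\perp E_n$ we therefore have
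$$\langle q_0,q\rangle+\Big\langle\frac g{1-g}(m_n+q_0),\,m_n+q\Big\rangle=-\langle gh,q\rangle+\langle gh,m_n+q\rangle=b_n .$$
Taking $q=q_0$ shows that the value $b_n$ is attained, and the Cauchy–Schwarz inequality shows that it is the minimum.

Only the $m_j$ with $j\ge n$ enter (6.1), and these are close to plane waves in $\log j$. Let $\xi$ be a standard exponential random variable. Eq. (5.3) says that $m_j=\lambda\,\mathbb E\cos(yX_j)$, with
$$X_j=-\frac12\log\tanh\frac\xi{4j+2}.$$
Set $T_j=\frac12\log(4j+2)$ and $I_j=[T_j,T_{j+1})$, so that $\frac1{2j+2}\le|I_j|\le\frac1{2j+1}$. Define
$$M_t(y)=\lambda\,\mathbb E\cos\big(y(t-\tfrac12\log\xi)\big)=\lambda\operatorname{Re}\big[e^{iyt}\,\Gamma(1-iy/2)\big].$$
The inequality $0\le\log(w/\tanh w)\le w$ gives $|X_j-T_j+\frac12\log\xi|\le\xi/(8j+4)$. Consequently
$$|m_j(y)-M_t(y)|\le\frac{2y\lambda(y)}{2j+1}\qquad(t\in I_j). \tag{6.2}$$

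Write $T=T_n$. For real $\psi\in L^2(\mathbb R_+,dt)$, let $\hat\psi(y)=\int_0^\infty\psi(t)e^{iyt}dt$ and
$$f_\psi=\lambda\operatorname{Re}\big[e^{iyT}\,\Gamma(1-iy/2)(1+\hat\psi)\big],\qquad J(\psi)=\|\psi\|_2^2+\|f_\psi\|_*^2 .$$
This is the continuum version of (6.1), in the sense that
$$b_n=\inf_\psi J(\psi)+O(1/n). \tag{6.3}$$

To prove (6.3), associate with $\psi$ the function $q=\sum_{j\ge n}c_jm_j$, where $c_j=\int_{I_j}\psi(t-T)\,dt$. Then
$$\langle q,q\rangle=\sum_j(2j+1)c_j^2\le\|\psi\|_2^2 .$$
Conversely, every $q\perp E_n$ arises from a $\psi$ that is constant on each $I_j-T$, and for that choice $\|\psi\|_2^2\le(1+\frac1{2n})\langle q,q\rangle$. In both cases (6.2) and the Cauchy–Schwarz inequality give, almost everywhere,
$$|f_\psi-m_n-q|\le2y\lambda\left(\frac1{2n+1}+\|\psi\|_2\Big(\sum_{j\ge n}(2j+1)^{-3}\Big)^{1/2}\right).$$
One proves this first for $\psi$ truncated to finitely many intervals, and then passes to an almost everywhere convergent subsequence.

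The factor $y$ compensates the singularity of $g/(1-g)$ at the origin, so that $\|y\lambda\|_*<\infty$. Hence
$$\|f_\psi-m_n-q\|_*=O\big((1+\|\psi\|_2)/n\big).$$
The next section shows that $\inf J$ is bounded as $n\to\infty$. Eq. (6.3) then follows from the triangle inequality, applied in both directions.

## 7. Wiener–Hopf factorization and the logarithmic correction

It remains to show that, with $\ell=2T=\log(2L+2)$,
$$\inf_\psi J(\psi)=\frac16+\frac1{4\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big). \tag{7.1}$$
Together with (5.4) and (6.3), this proves (2.3). We use standard facts on the Hardy spaces $H^p$ of the upper half-plane [18].

For $\operatorname{Im}y\ge0$, put $\zeta=-iy/2$ and
$$\varphi(y)=\frac{\sqrt{2\pi}\;\zeta^{\zeta+1/2}\,e^{-\zeta}}{\Gamma(1+\zeta)}. \tag{7.2}$$
On the real axis, $\varphi(-y)=\overline{\varphi(y)}$ and $|\varphi(y)|^2=1-e^{-\pi|y|}$. Stirling's formula gives, throughout the closed half-plane,
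$$\varphi(y)=1-\frac i{6y}+O(|y|^{-2})\qquad(|y|\to\infty). \tag{7.3}$$
Thus $1-\varphi\in H^2$. Also $\varphi$ is outer, because its quotient by $(y/(y+i))^{1/2}$ is bounded and has a bounded inverse.

We change the unknown function by setting
$$1+\hat\psi=\varphi\,(1+\hat\chi). \tag{7.4}$$
Every real $\chi\in L^2(\mathbb R_+)$ defines in this way a real $\psi\in L^2(\mathbb R_+)$. Conversely, every $\psi$ with $J(\psi)<\infty$ is obtained, as we now check.

Let $\psi_1=\psi+e^{-t}$. Near $y=0$ we have $\hat\psi_1=1+\hat\psi+O(y)$ and, for fixed $T$, $e^{iyT}\Gamma(1-iy/2)=1+O(y)$. So $J(\psi)<\infty$ implies that $\operatorname{Re}\hat\psi_1\in L^2(\mathbb R_+,dy/y)$. The imaginary part is the Hilbert transform of this even function, namely
$$\operatorname{Im}\hat\psi_1(y)=\frac1\pi\,{\rm p.v.}\!\int_0^\infty\frac{\operatorname{Re}\hat\psi_1(x)}{\sinh\log(y/x)}\,\frac{dx}x .$$
In the variable $\log y$ this is a convolution whose Fourier multiplier has modulus $|\tanh(\pi k/2)|\le1$. Hence $1+\hat\psi\in L^2((0,1),dy/y)$. It follows that $(\hat\psi+1-\varphi)/\varphi$ is square integrable on $\mathbb R$. Being the quotient of an $H^2$ function by an outer function, it lies in $H^2$ by Smirnov's theorem. It is the required $\hat\chi$.

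We now express $J$ in terms of $\chi$. The Gamma function in $f_\psi$ cancels the one in (7.2). With $2\alpha=y(\ell+1-\log\frac y2)-\frac\pi2$, we get
$$\|f_\psi\|_*^2=\frac2\pi\int_0^\infty g\,\big(\operatorname{Re}[e^{i\alpha}(1+\hat\chi)]\big)^2dy=\frac1\pi\int_0^\infty g\,\Big(|1+\hat\chi|^2+\operatorname{Re}\big[e^{2i\alpha}(1+\hat\chi)^2\big]\Big)dy .$$
Since $g=1-|\varphi|^2$, we have the pointwise identity
$$|\hat\psi|^2+g\,|1+\hat\chi|^2=|\hat\chi|^2+2\operatorname{Re}\big[(1-\varphi)(1+\hat\chi)\big].$$
The product $(1-\varphi)\hat\chi$ belongs to $H^1$, so its integral over $\mathbb R$ vanishes. Closing the contour in the upper half-plane and using (7.3) gives $\int_{\mathbb R}\operatorname{Re}(1-\varphi)\,dy=\pi/6$. By Parseval's formula, therefore,
$$J=\frac16+\|\chi\|_2^2+H(\ell)+2\int_0^\infty\! H(\ell+t)\chi(t)\,dt+\iint_{\mathbb R_+^2}\! H(\ell+t+t')\chi(t)\chi(t')\,dt\,dt', \tag{7.5}$$
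where
$$H(t)=\frac1\pi\operatorname{Im}\int_0^\infty W(y)e^{iyt}dy,\qquad W(y)=e^{-\pi y+iy(1-\log(y/2))}.$$
Eq. (7.5) holds for $\chi\in L^1\cap L^2$ by Fubini's theorem. It extends to $L^2$ by continuity, using Hilbert's inequality and the estimate
$$H(t)=\frac1{\pi t}+O\Big(\frac{\log t}{t^2}\Big)\qquad(t\to\infty). \tag{7.6}$$

To obtain (7.6), integrate by parts once:
$$\int_0^\infty We^{iyt}dy=\frac it+\frac it\int_0^\infty W'e^{iyt}dy .$$
Here $W'=O\big((1+|\log y|)e^{-\pi y}\big)$ and $W''=O\big((1+y^{-1}+\log^2y)e^{-\pi y}\big)$. Split the last integral at $y=1/t$, and integrate by parts again on $[1/t,\infty)$. Both pieces are $O(t^{-1}\log t)$, as needed.

Next rescale by $\chi(t)=\ell^{-1}\chi_1(t/\ell)$. By (7.6),
$$\ell\,H\big(\ell(1+t)\big)=\frac1{\pi(1+t)}+R(t),\qquad R(t)=O\Big(\frac{\log(\ell(1+t))}{\ell\,(1+t)^2}\Big).$$
The number $R(0)$, the $L^2$ norm of $R$ and the Hilbert–Schmidt norm of the kernel $R(t+t')$ are all $O(\ell^{-1}\log\ell)$. So (7.5) becomes
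$$\ell\Big(J-\frac16\Big)=\mathcal K(\chi_1)+O\Big(\frac{\log\ell}\ell\Big)\big(1+\|\chi_1\|_2^2\big), \tag{7.7}$$
where, in terms of the Laplace transform $\tilde\chi(p)=\int_0^\infty\chi(t)e^{-pt}dt$,
$$\mathcal K(\chi)=\|\chi\|_2^2+\frac1\pi\int_0^\infty e^{-p}\big(1+\tilde\chi(p)\big)^2dp .$$
As $\mathcal K(\chi)\ge\|\chi\|_2^2$, the infimum of (7.7) is $\inf\mathcal K+O(\ell^{-1}\log\ell)$.

The last step is to show that $\inf\mathcal K=1/4$. Let $K_0$ be the modified Bessel function, and put
$$\Phi(p)=\sqrt{p/\pi}\;e^{p/2}K_0(p/2).$$
This function is positive and bounded, and $\Phi(p)=1-\frac1{4p}+O(p^{-2})$ at infinity. We use the classical integral [19, 6.627]
$$\int_0^\infty\frac{e^{-x}K_0(x)}{\sqrt x\,(x+a)}\,dx=\frac{\pi e^aK_0(a)}{\sqrt a},\qquad a>0.$$
Multiplying it by $a$ and subtracting the result from its limit as $a\to\infty$, we find
$$\frac1\pi\int_0^\infty\frac{e^{-p'}\Phi(p')}{p+p'}\,dp'=1-\Phi(p). \tag{7.8}$$
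Define $\chi_0(t)=-\frac1\pi\int_0^\infty e^{-p(1+t)}\Phi(p)\,dp$, which belongs to $L^2(\mathbb R_+)$. By (7.8) we have $1+\tilde\chi_0=\Phi$. The first variation of the convex functional $\mathcal K$ therefore vanishes at $\chi_0$, and
$$\inf\mathcal K=\mathcal K(\chi_0)=\frac1\pi\int_0^\infty e^{-p}\Phi(p)\,dp=\lim_{p\to\infty}p\big(1-\Phi(p)\big)=\frac14 .$$
This establishes (7.1) and completes the proof of (2.3).

## 8. Hamiltonian limit and degrees of Brauer loop varieties

The uniformity in $u$ has a geometric consequence. Take $N=L$, $\beta=1$ and all $z_i=0$. Then $\Psi$ is stationary under the addition of a row, for every $u$ [11], and its entries are the degrees of the components of the Brauer loop scheme [12]. Let $\mathsf a_L$ be the fraction of the total degree carried by the patterns that pair $1$ with $2$. For example, $\mathsf a_4=3/7$.

As $u\to0$, a row consists of mirrors of the first kind with at most one exception, outside an event of probability $O(u^2)$. A single vacancy closes no loop. A single mirror of the second kind closes a loop exactly when the two neighbouring points that it joins are already paired. By rotation invariance, $\rho_L(u)=\mathsf a_Lu+O(u^2)$ at fixed $L$. Dividing (2.3) by $u$ and letting $u\to0$ gives
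$$\mathsf a_L=\frac{\pi^2}3-3+\frac{\pi^2}{L^2}\left(\frac16+\frac1{4\log L}+O\Big(\frac{\log\log L}{\log^2L}\Big)\right). \tag{8.1}$$

We end by delimiting what has been proved. Let $f_L(\beta)$ be the logarithm of the partition function per vertex on the cylinder, with the weights (3.1). The prediction of [6,7] is
$$f_L=f_\infty+\frac{\pi\sin\pi u}{6L^2}\,(\beta-1)+o(L^{-2}).$$
Since $f_L(1)=0$ and $f_L'(1)=\rho_L-p_2$, Eq. (2.3) proves the first-order term of this law at $\beta=1$. It also shows that the excess number of the mirror model at density $8/9$ differs from the percolation value $5/(4\sqrt3)$. The law at a fixed $\beta\neq1$, odd circumferences and non-integrable mirror densities are not treated here.
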